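\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}

\title{Free surfaces and the degree of a fibered cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound the degree of a fibered cover of a hyperbolic alternating, Montesinos, semi-adequate or homogeneous link complement by a tower of exponentials, of fixed height, in the number of crossings. A bound of the same kind holds for every cusped hyperbolic three-manifold that an essential surface cuts into handlebodies. The covers are assembled from covers of finite graphs.
\end{abstract}

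\section{Introduction}

A compact three-manifold $M$ is \emph{fibered} if it is a surface bundle over the circle, and \emph{virtually fibered} if one of its finite covers is. We write $\fd(M)$ for the least degree of a fibered cover.

Thurston \cite{Th} asked whether all finite-volume hyperbolic three-manifolds are virtually fibered. Walsh \cite{Wa} proved virtual fibering for two-bridge and spherical Montesinos links, using covers that are complements of great circle links. For the two-bridge link of slope $p/q$ her cover has degree $2q$. Further Montesinos links were treated in \cite{ABZ,Guo}. The work of Agol \cite{Ag1,Ag2} and Wise \cite{Wi2} then answered Thurston's question in full.

These general theorems give no explicit bound on the degree. Kim and Sun \cite{KS} discuss this problem and prove lower bounds. Upper bounds for the degree of a \emph{special} cover are known for certain arithmetic manifolds \cite{Chu,DMP}, and a preprint of Bering and Futer \cite{BF} states one for prime alternating links. Those bounds do not concern fibered covers, and we do not use them. We know of no earlier explicit bound on $\fd$ for all alternating knots, or for all hyperbolic Montesinos knots.

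Call $M$ \emph{cusped} if it is compact, connected and orientable, its boundary is a non-empty union of tori, and its interior has a complete hyperbolic metric of finite volume. A two-sided essential surface $R\subset M$, not necessarily connected, is \emph{free} if cutting along $R$ leaves a union of handlebodies. Put $\exp^1(x)=2^x$ and $\exp^{j+1}(x)=2^{\exp^j(x)}$. We prove the following.

\begin{theorem}\label{main}
There is an absolute constant $k$ with the following property. If a cusped manifold $M$ has a triangulation with $n$ tetrahedra that contains a free surface as a subcomplex, then $\fd(M)\le \exp^k(n)$.
\end{theorem}

The proof occupies Sections \ref{graphs} to \ref{fibering}. In Section \ref{links} we deduce a quantitative extension of Walsh's theorems.

\begin{theorem}\label{linkthm}
There is an absolute constant $k$ such that $\fd(S^3-L)\le\exp^k(c)$ for every hyperbolic link $L$ of one of the following kinds:
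\begin{enumerate}
\item a link with a semi-adequate or homogeneous diagram of $c$ crossings;
\item an alternating link, a Montesinos link or a small knot, of crossing number $c$.
\end{enumerate}
\end{theorem}

The remaining prime non-split alternating links are $(2,q)$-torus links \cite{Me}, which are fibered, so the bound holds for them too. Our bound is far larger than $2q$ on two-bridge links, and we do not obtain a bound for all cusped manifolds. Section \ref{questions} returns to both points.

We do not use virtual specialness, but several ideas come from that theory. Matching covers across an edge space by means of a canonical completion, after arranging connected intersections, is due to Wise \cite{Wi1} and Haglund and Wise \cite{HW} in the malnormal case. Here we spread such a completion through a bounded neighborhood in the Bass--Serre tree, which removes the need for malnormality, and we close up the cusps by a separate construction. The last step is a quantitative form of Agol's criterion \cite{Ag1}.

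Throughout, a quantity is \emph{bounded} if it is at most $\exp^j(n)$ for an absolute constant $j$. Products, powers and factorials of bounded quantities are bounded. Whenever we repeat a construction a bounded number $b'$ of times, each step will replace a size $s\ge2$ by at most $s^b$, for one bounded $b$. The final size $s^{b^{b'}}$ is then bounded if $s$ is.

\section{Covers of graphs}\label{graphs}

\begin{definition}
An \emph{immersion} of graphs takes edges to edges and is locally injective. We write $|Z|$ for the number of vertices and edges of $Z$. If $A\to V$ is an immersion and $V'\to V$ is a cover, the components of $A\times_VV'$ are the \emph{elevations} of $A$.

A \emph{labeling} of $Z$ assigns an element of a group $W$ to each oriented edge, with inverse labels on opposite edges. Multiplying labels along loops gives the \emph{holonomy} $\pi_1Z\to W$. When $W$ has a fixed generating set, the \emph{size} of a labeled graph is $|Z|$ plus the total length of the labels.
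\end{definition}

Labelings pull back along maps that take edges to edge paths. The \emph{stretch} of such a map is the greatest length of these paths.

We use Hall's theorem in the form given by Stallings \cite{St}: a finite graph $Z$ immersed in a connected graph $V$ embeds in a cover of $V$ whose degree is the largest number of vertices in a fiber of $Z\to V$. So if $Z$ is connected and $J\le\pi_1Z$ has index $i$, some $U\le\pi_1V$ of index at most $i|Z|$ has $U\cap\pi_1Z=J$, with $J$ a free factor of $U$. The first lemma is a quantitative form of double coset separability \cite{GR}.

\begin{lemma}\label{sep}
Let $Z\to V$ and $A\to V$ be immersions of non-empty finite graphs, with $Z$ and $V$ connected. Then $Z$ embeds in a connected cover $V'$ of $V$, of degree at most $(|A||Z|)^{|A|}$, in which distinct components of $A\times_VZ$ lie in distinct elevations of $A$.
\end{lemma}

\begin{proof}
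Embed $A$ in a cover $\bar A\to V$ of degree $d\le|A|$, and let $Z_1=Z\times_V\bar A$. Complete each component of $Z\times_VA\subset Z_1$, separately, to a cover of the component of $A$ below it. The enlarged $Z_1$ still immerses in $\bar A$, so it embeds in a cover $B\to\bar A$ of degree at most $d|Z|$. Distinct components of $Z\times_VA$ lie in distinct components of the preimage of $A$ in $B$.

Let $V'$ be the cover of $V$ whose fiber over $x$ is the set of sections of $B\to\bar A$ over the fiber $\bar A_x$. Its degree is at most $(d|Z|)^d$, and $z\mapsto(a\mapsto(z,a))$ embeds $Z$ in it. Evaluation is a map $V'\times_V\bar A\to B$ over $\bar A$ that restricts to the inclusion of $Z_1$. So the component of $V'$ containing $Z$ is as required.
\end{proof}

We say that $V'$ \emph{separates $A$ along $Z$}. Let $X$ be the universal cover of $V$, and write $V'=X/U$ and $Z=\tilde Z/Y$ for a subtree $\tilde Z$. For a component $\tilde A/J$ of $A$, separation says:
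\begin{equation}\label{dc}
\text{if $g\tilde A$ and $g'\tilde A$ meet $\tilde Z$ and $g'\in UgJ$, then $g'\in YgJ$.}
\end{equation}

\begin{lemma}\label{ext}
Let $V$, $A$, $Z$ be as above, and let $\Lambda\to V$ be an immersed union of circles representing distinct conjugacy classes of maximal cyclic subgroups. Let $W$ be a free product of groups of order two, and give $Z$ a $W$-labeling of size $s\ge2$. Then the labeling extends to a connected cover $V'\supset Z$ that separates $A$ along $Z$, so that every elevation of $\Lambda$ whose holonomy has infinite order lies in $Z$. The size of $V'$ is at most $s^b$, with $b$ polynomial in $|V|+|A|+|\Lambda|$.
\end{lemma}

\begin{proof}
Put $\kappa=|\Lambda|^2$. The off-diagonal part of $\Lambda\times_V\Lambda$ contains no circle, so an immersed path of length $\kappa$ lifts to $\Lambda$ in at most one way.

The cover of $V$ with group $\pi_1Z$ is $Z$ with trees attached. In it, an elevation of $\Lambda$ is a circle in $Z$ or a line. Orient $\Lambda$. A line $l$ that meets $Z$ does so in one arc and then leaves along a ray. Write the inverse of the product of the labels on this arc as a word in the generators of $W$. Put its letters, in order, on edges of the ray, and call these the \emph{marked} edges of $l$. In all, at most $|\Lambda|s$ edges are marked. We place them so that their distances from $Z$ are the successive positive multiples of $2\kappa$, each used once. Let $Z^+$ be the union of $Z$ and the paths from $Z$ through the marked edges, with trivial labels on the unmarked new edges.

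Suppose a line crosses a marked edge of $l$, and also meets $Z$ or a marked edge nearer to $Z$. Then it follows the ray of $l$ for $\kappa$ edges, so it is $l$, traversing that ray. Hence a line that meets $Z$ crosses only its own marked edges, once each, and the product of its labels is $1$. Any other line crosses at most one marked edge.

Apply Lemma \ref{sep} to $Z^+$ and $A\sqcup\Lambda$, and label the new edges trivially. An elevation of $\Lambda$ not contained in $Z$ meets $Z^+$ in at most one arc, so its holonomy has order at most two. Since $Z^+$ is $Z$ with trees attached, $A$ is separated along $Z$. Finally $|Z^+|\le s^2\operatorname{poly}(|\Lambda|)$, which gives the bound.
\end{proof}

The next two lemmas are known. The second is the canonical completion, in the form that Shepherd \cite{Sh} calls the imitator.

\begin{lemma}\label{magnus}
If $F$ is free of bounded rank and $L$ is bounded, then $F$ has a fully invariant subgroup, of bounded index equal to a power of two, that contains no non-trivial word of length at most $L$.
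\end{lemma}

\begin{proof}
Take the kernel of the Magnus map $x_i\mapsto1+X_i$ to the units of $\mathbb F_2\langle X_1,\dots,X_r\rangle$ modulo terms of degree greater than $L$. In the image of a reduced word $\prod x_{i_j}^{k_j}$, the monomial $\prod X_{i_j}^{q_j}$ has coefficient $1$, where $q_j$ is the largest power of two dividing $k_j$.
\end{proof}

\begin{lemma}\label{imit}
Let $B'$ be a finite connected graph with $d$ vertices, in which every edge has distinct ends, and let $F'=\pi_1B'$. There is a labeling of $B'$ by a group $\WW$, with holonomy $\Theta$, such that:
\begin{enumerate}
\item the labels on any subtree generate a finite group;
\item there are a torsion-free subgroup $\WW_0\le\WW$ of index at most $d!$ and a homomorphism $r:\WW_0\to F'$ with $r\circ\Theta$ the identity on $\Theta^{-1}(\WW_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\WW$ consist of the permutations of the vertices of the universal cover that commute with $F'$, acting on the right. Label an edge by the involution that exchanges the two ends of each of its lifts. The labels on a subtree preserve each lift of that subtree, and their action on one lift determines them. This gives (1).

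Let $\WW_0\cong(F')^d$ be the subgroup preserving each $F'$-orbit. For the base vertex $o$, define $r$ by $o\cdot\omega=r(\omega)o$. The product of the labels along a path carries its first vertex to its last, so $o\cdot\Theta(g)=go$. This gives (2).
\end{proof}

\section{Free surfaces}\label{surfaces}

Fix $M$ and $R$ as in Theorem \ref{main}. Subdividing, we take the triangulation to be simplicial. By \cite{Bo}, each component of $R$ is geometrically finite or a virtual fiber. An embedded virtual fiber is a fiber or a semi-fiber, and then $\fd(M)\le2$. So we assume that all components are geometrically finite.

Let $N$ be $M$ cut along $R$, let $G=\pi_1M$, and let $T$ be the tree dual to $R$. We write $G_v$, $G_e$ and $G_\pi$ for the pointwise stabilizers of a vertex, an edge and a segment. Segments are oriented and do not backtrack, and $\bar e$ is the reverse of $e$.

By \cite[Theorem 6.2]{JT}, $N$ has a complete system of disjoint compressing discs that are vertex normal surfaces. By \cite[Lemma 6.1]{HLP} these have normal coordinates at most $2^{O(n)}$. Collapsing $N$ to the dual graph gives a homotopy equivalence of bounded stretch onto a graph of bounded size. So each $G_v$ acts freely on a tree $X_v$ with bounded quotient.

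For an edge $e$ from $u$ to $v$, let $X_e\subset X_v$ be the minimal $G_e$-invariant subtree. The graph $X_e/G_e$ is obtained from a spine of a component of $R$ by boundedly many Stallings folds. Each fold has a homotopy inverse of stretch at most $3$. So $X_e/G_e$ is bounded, and there is a $G_e$-equivariant surjection
$$f_e:X_e\to X_{\bar e}\subset X_u$$
of bounded stretch. We make all these choices $G$-equivariantly.

\begin{definition}
The \emph{test tree} $A_\pi\subset X_u$ of a segment $\pi$ starting at $u$ is defined by $A_\pi=X_u$ if $\pi$ has no edges, and
$$A_{e\pi}=f_e(X_e\cap A_\pi).$$
It is a $G_\pi$-invariant subtree, possibly empty. The quotient $A_\pi/G_\pi$ is a \emph{test graph}.
\end{definition}

By induction, $A_\pi$ contains the axis of each non-trivial element of $G_\pi$. The graphs $(X_e\cap A_\pi)/G_{e\pi}$ are components of fiber products of bounded graphs with shorter test graphs. Hence, for a bounded $b$, the test graphs of all $G$-orbits of segments of length $j$ have total size at most $b^{j+1}$.

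A cusp group $\Pi\cong\Z^2$ fixes no vertex of $T$, since vertex groups are free. So it acts by translations on a line $\ell_\Pi$. The kernel of this action is an infinite cyclic group $\langle\lambda_\Pi\rangle$. The least positive translation length is at most the number of components of $\partial R$. The next lemma adapts arguments from \cite{CL,BCSZ}.

\begin{lemma}\label{height}
There is a bounded $h\ge2$ such that if a segment $\pi$ has at least $h$ edges and $G_\pi\ne1$, then $G_\pi\le\langle\lambda_\Pi\rangle$ for a cusp group $\Pi$ whose line shares an edge with $\pi$.
\end{lemma}

\begin{proof}
Let $\hat R\subset\partial N$ be the two copies of $R$, exchanged by $\tau$. Let $\Phi\subset\hat R$ be the part of negative Euler characteristic of the horizontal boundary of the characteristic $I$-bundle of $(N,\hat R)$, with its involution $\sigma$. Put $\Phi_0=\hat R$ and $\Phi_{j+1}=\sigma(\Phi\wedge\tau\Phi_j)$, where $\wedge$ denotes the components of negative Euler characteristic in the essential intersection. By the enclosing property of the characteristic $I$-bundle, a non-abelian subgroup of $G_e$ is carried by $\Phi_j$ exactly when it fixes a segment of $j+1$ edges beginning with $e$. In particular the $\Phi_j$ are nested up to isotopy. See \cite[\S\S3--5]{BCSZ}.

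A non-abelian subgroup of $G_e$ contains a loxodromic element. This fixes only finitely many edges, since a geometrically finite manifold has finitely many closed geodesics of a given length. Take a longest segment fixed by the subgroup, with $m+1$ edges. Its terminal subsegments show that $\Phi_{j+1}$ is not isotopic to $\Phi_j$ for $j\le m$. Such a chain of subsurfaces is adapted to a single pants decomposition of $\hat R$, so $m=O(|\chi(R)|)$. Thus there is a bounded $h_0$ such that all segments of length $h_0$ have cyclic stabilizers.

Boundedly many orbits of such segments have non-trivial stabilizer, since these have non-empty test graphs. Let $h$ exceed $h_0$ by this number plus two, and let $1\ne\gamma\in G_\pi$. Then $\pi$ has distinct subsegments $\pi'$ and $t\pi'$ of length $h_0$. The element $t$ translates along an axis containing the first edge of $\pi'$. Both $\gamma$ and $t^{-1}\gamma t$ lie in the cyclic group $G_{\pi'}$, so $\langle t,\gamma\rangle$ is an elementary Kleinian group. It is not cyclic, because $\gamma$ fixes an edge and $t$ translates. So it lies in a cusp group $\Pi$, and the axis of $t$ is $\ell_\Pi$. The cyclic group $G_\pi$ lies in $\Pi$ and fixes an edge, so it lies in $\langle\lambda_\Pi\rangle$.
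\end{proof}

In particular, a segment of $\ell_\Pi$ with at least $h$ edges has stabilizer $\langle\lambda_\Pi\rangle$. Every peripheral element of $G_v$ fixes its line, and so fixes a segment of length $h$ starting at $v$. Therefore the maximal peripheral cyclic subgroups of $G_v$ are represented, up to conjugacy, by a union of circles $\Lambda_v\to X_v/G_v$ of bounded size.

\section{Virtual retractions}\label{retract}

\begin{theorem}\label{retraction}
There is a normal subgroup $G'\le G$ of bounded index such that for every vertex $w$ some homomorphism $\rho_w:G'\to G_w$ is the identity on $G'\cap G_w$.
\end{theorem}

Without the bound, this follows from virtual specialness \cite{Wi2,CDW}. We construct the cover in three stages.

\begin{definition}
A \emph{precover} $P$ is a connected space made from finitely many \emph{pieces}, each a connected finite cover of a component of $N$. A \emph{face} is a component of the preimage of $\hat R$. Some faces lying over opposite sides of $R$ are glued in pairs by isomorphisms of covers of $R$, and the others are \emph{free}. The \emph{degree} of $P$ is the sum of the degrees of the pieces.
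\end{definition}

The group $H=\pi_1P$ embeds in $G$, and the universal cover of $P$ is the part of $\tilde M$ over a subtree $T_P\subset T$. The pieces have groups $H\cap G_v$ for $v\in T_P$. An edge is \emph{free} if it starts in $T_P$ and leaves it. Free faces correspond to $H$-orbits of free edges. A segment is \emph{outward} if its first edge is free.

Let $e$ be a free edge ending at $v$, and let $Y=H\cap G_e$. If $X_e/Y$ embeds in a finite cover $X_v/U$, then $U\cap G_e=Y$. So we may \emph{enlarge} $P$ by attaching a piece with group $U$, and the new group is $H*_YU$.

A homomorphism $\rho$ on $H$ is \emph{given by labelings} if its restriction to each $H\cap G_v$ is conjugate to the holonomy of a labeling of $X_v/(H\cap G_v)$. When we enlarge, we label $X_e/Y$ by pulling back along $f_e$. Any extension of this labeling to $X_v/U$ then extends $\rho$.

Fix a vertex $w$ and put $F=G_w$.

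\begin{lemma}\label{close}
There are a precover $P$ of bounded degree with $w\in T_P$, and a homomorphism $\rho:H\to F$ given by labelings of bounded size, such that $\rho$ is the identity on $H\cap F$ and is trivial on $H\cap G_\pi$ for every outward segment $\pi$ of length $h$.
\end{lemma}

\begin{proof}
Embed $F$ with index two in a free product $W$ of groups of order two. Start with the single piece $H=F$ and the inclusion $\rho:H\to W$. Call a cusp group $\Pi$ \emph{active} if $\rho(H\cap\langle\lambda_\Pi\rangle)$ is infinite, and \emph{closed} if $\ell_\Pi\subset T_P$. At first there are boundedly many $H$-conjugacy classes of active groups. We will close any given one by adding boundedly many pieces, in such a way that each active group of the new precover is conjugate to an old one.

Once all active groups are closed, we are done. Indeed, let $\pi$ be outward of length $h$, with $H\cap G_\pi\ne1$. The cusp group given by Lemma \ref{height} is not closed, so $\rho(H\cap G_\pi)$ is finite. We then replace $H$ by $\rho^{-1}(F)$.

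In Steps 1 and 3, each enlargement is given by Lemma \ref{ext}, with $Z=X_e/Y$, with $\Lambda=\Lambda_v$, and with $A$ containing all test graphs at $v$ of length at most $h$. This creates no new class of active groups. By (\ref{dc}):
\begin{equation}\label{equiv}
\begin{gathered}
\text{two $U$-equivalent segments of length at most $h$ from $v$,}\\
\text{whose test trees meet $X_e$, are $Y$-equivalent.}
\end{gathered}
\end{equation}
Fix an active group $\Pi$, and write $\ell=\ell_\Pi$ and $\lambda=\lambda_\Pi$. We stop if at any time $\ell\subset T_P$.

\medskip\noindent\emph{Step 1: two distinct ends.}
A non-trivial element of $H\cap\langle\lambda\rangle$ fixes the segment from $T_P$ to $\ell$. By Lemma \ref{height}, fewer than $h$ enlargements make $T_P$ meet $\ell$.

The pairs $(gv,g\Pi g^{-1})$ with $v\in\ell$, $g\in G$ and $gv\in T_P$ fall into finitely many $H$-orbits. So if $\ell\cap T_P$ is infinite, then $H\cap\Pi$ contains a translation and $\Pi$ is closed. Otherwise $\ell$ leaves $T_P$ by two free edges $e^+$ and $e^-$, its \emph{ends}.

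Enlarging at an end $e$ moves that end by exactly one edge. To see this, note that the test tree of the next edge of $\ell$ meets $X_e=A_{\bar e}$, since both contain the axis of $\lambda$. By (\ref{equiv}) that edge is not $U$-equivalent to $\bar e$, so it is free.

Consider the outward segments of $\ell$ of length $h$ at the two ends. An element taking one to the other would normalize $\langle\lambda\rangle$, hence lie in $\Pi$, and would reverse $\ell$. So they are not $H$-equivalent. If the two ends are the same face, enlarge there. By (\ref{equiv}), the two segments remain inequivalent when their first edges are deleted. After fewer than $h$ repetitions the ends are different faces. From then on, enlarging at one end does not affect the other.

\medskip\noindent\emph{Step 2: subgroups along the line.}
Number the edges of $\ell$ as $e_i$, oriented coherently with $e^+=e_{-h}$, and let $v_i$ be the terminal vertex of $e_i$. Choose $\mu\in\Pi$ with $\mu e^-=\bar e_{m+h}$, where $m\ge h$ is bounded. Put
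$$C_i=G_{e_i}\cap\dots\cap G_{e_m}\qquad(0\le i\le m),$$
so that $C_0=\langle\lambda\rangle$ and $C_m=G_{e_m}$. For $i<m$, the tree $X_{v_i}$ contains the $G_{e_i}$-tree $X_{e_i}$ and the $C_{i+1}$-tree $B_i=A_{e_{i+1}\cdots e_m}$. Their intersection $I_i$ contains the axis of $\lambda$, and $I_i/C_i$ is bounded. Taking fiber products with $\Lambda_{v_i}$ gives a bounded $r\ge1$ such that a peripheral axis sharing $r$ edges with $X_{e_i}$ lies in $X_{e_i}$.

Apply Lemma \ref{sep} to the $r$-neighborhood of $I_i$, modulo $C_i$. This gives a subgroup $D_i\le G_{v_i}$ of bounded index, containing $C_i$, such that:
\begin{enumerate}
\item[(a)] this neighborhood, modulo $C_i$, embeds in $X_{v_i}/D_i$;
\item[(b)] $\bar e_i$ and $e_{i+1}$ are not $D_i$-equivalent.
\end{enumerate}
Working down from $i=m-2$, use Hall's theorem to shrink $D_i$ so that also
\begin{enumerate}
\item[(c)] $D_i\cap G_{e_{i+1}}\le D_{i+1}$.
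\end{enumerate}
We can keep $C_i\le D_i$, because $C_i\le C_{i+1}\le D_{i+1}$. The index grows by a bounded factor at each step.

Put $D^+=D_0\cap G_{e_0}$. Hall's theorem, applied to the test graphs of the segments $\bar e_m\cdots\bar e_{i+1}$, gives $D^-\le G_{e_m}$ of bounded index with $\lambda\in D^-$ and $D^-\cap C_{i+1}\le D_i$ for all $i<m$.

\medskip\noindent\emph{Step 3: preparing the ends.}
We enlarge at $e_{-h},\dots,e_{-1}$ so as to get $H\cap G_{e_0}\le D^+$. Put $J_i=G_{e_i}\cap\dots\cap G_{e_0}$. We maintain the condition $H\cap J_i\le D^+$, which holds for $J_{-h}=\langle\lambda\rangle$.

When enlarging at $e_i$, include in $A$ the graph $A_{e_{i+1}\cdots e_0}/J'$, where $J'=J_{i+1}\cap D^+$. If $g\in U\cap J_{i+1}$, then (\ref{dc}) gives $g=yj$ with $y\in Y$ and $j\in J'$. Now $y\in Y\cap J_{i+1}=H\cap J_i\le D^+$, so $g\in D^+$, as required.

Do the same at the other end. We obtain
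$$Y_0:=H\cap G_{e_0}\le D^+,\qquad Y_m:=\mu H\mu^{-1}\cap G_{e_m}\le D^-.$$
Since $\mu$ commutes with $\lambda$, both groups meet $C_0$ in $H\cap\langle\lambda\rangle$. Define $\sigma:Y_m\to W$ by $\sigma(y)=\omega\rho(\mu^{-1}y\mu)\omega^{-1}$, where $\omega$ centralizes $\rho(H\cap\langle\lambda\rangle)$ and is specified below.

\medskip\noindent\emph{Step 4: joining the ends.}
We add pieces at $v_0,\dots,v_{m-1}$. Before adding the one at $v_i$, the edge $e_i$ is free, and its group $Y_i=H\cap G_{e_i}$ satisfies
$$Y_i\le D_i,\qquad Y_i\cap C_i=Y_m\cap C_i,\qquad \rho=\sigma\ \text{ on }Y_i\cap C_i.$$
By (a), $I_i/(Y_i\cap C_i)$ embeds in both $X_{e_i}/Y_i$ and $B_i/(Y_m\cap C_{i+1})$. Let $Z$ be the union of these two graphs along it. Since $I_i$ is the whole intersection of the two trees, $Z$ immerses in $X_{v_i}/D_i$. The maps $\rho$ and $\sigma$ define a homomorphism on the amalgam $\pi_1Z$.

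Every peripheral circle in $Z$ lies in one of the two graphs. For if it leaves the second, then either it stays in the first, or by (a) it runs for at least $r$ edges in the first before returning. In that case it lies in the first by the choice of $r$.

Apply Lemma \ref{ext} over the base $X_{v_i}/D_i$, with $\Lambda$ the preimage of $\Lambda_{v_i}$. We get $U\le D_i$ with $U\cap G_{e_i}=Y_i$ and $U\cap C_{i+1}=Y_m\cap C_{i+1}$. Attach this piece. By (b) the edge $e_{i+1}$ is free, and with (c) the displayed conditions pass to $i+1$ when $i+1<m$.

The last piece has $U\cap G_{e_m}=Y_m$, with $\rho=\sigma$ there. Glue this face to the other end of $\ell$, and set $\rho(\mu)=\omega$. Now $\mu\in H$, so $\Pi$ is closed. A peripheral element of a new piece with image of infinite order is conjugate into $Y_i$ or $Y_m$. By induction on $i$ it is conjugate into the old precover, so no new active class has appeared.

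\medskip
It remains to check the sizes of the labelings in Step 4. Let $s$ bound all sizes after Step 3. Take base points on the axes of $\lambda$, chosen so that each $f_{e_i}$ carries a base point to within bounded distance of the preceding one. Conjugating $\rho$ for the moment, suppose that $\rho|Y_0$ is exactly the holonomy of its labeling. Conjugate elements of $W$ are conjugate by a word no longer than the sum of their lengths. So we can choose $\omega$ to make $\sigma$ exactly the holonomy of a labeling of size $s^b$, with $b$ bounded.

The maps $f_e$ and nearest-point projections give equivariant maps $B_i\to X_{v_m}$ of bounded stretch, along which we pull back this labeling. We combine the labelings of the two parts of $Z$ by using a maximal tree that meets each part, and their intersection, in a maximal tree. Thus every new piece, here as in the earlier steps, raises the size to at most a fixed bounded power. There are boundedly many pieces.
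\end{proof}

\begin{lemma}\label{cap}
There are a precover $P_w$ of bounded degree with $w\in T_{P_w}$, and a homomorphism $\rho:\pi_1P_w\to F$, such that $\rho$ is the identity on $\pi_1P_w\cap F$ and is trivial on every free face. The piece at $w$ has no free face.
\end{lemma}

\begin{proof}
Take $P$ and $\rho$ from Lemma \ref{close}. Let $B$ be a rose with $\pi_1B=F$. There is a $\rho$-equivariant family of maps $X_u\to\tilde B$, for $u\in T_P$, of bounded stretch. For an outward segment $\pi$ of length $h$, the graph $A_\pi/(H\cap G_\pi)$ is bounded, and $\rho$ kills its group. So the image of $A_\pi$ in $\tilde B$ is a subtree with at most $L$ edges, for a bounded $L$.

Lemma \ref{magnus} gives a cover $B'=\tilde B/F'$ of bounded degree and of girth greater than $L+1$. These subtrees embed in $B'$. Replace $H$ by $\rho^{-1}(F')$, and pull back the labeling of Lemma \ref{imit} to every $X_u$. These labelings give the homomorphism $\Theta\circ\rho:H\to\WW$. They satisfy the following condition for $j=h$:
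\begin{quote}
$(*_j)$ For every outward segment $\pi$ of length $j$, the labels on $A_\pi$ generate a finite group.
\end{quote}

Suppose $(*_j)$ holds with $j\ge2$. Enlarge at every free face, using Lemma \ref{sep} with $Z=X_e/Y$ and with $A$ the union of the test graphs of length $j-1$. Give trivial labels to the edges outside $Z$. Let $\pi$ be a new outward segment of length $j-1$, starting at the new vertex $v$.

If $A_\pi$ meets no $U$-translate of $X_e$, all its labels are trivial. Otherwise translate $\pi$ by $U$ so that $A_\pi$ meets $X_e$. By (\ref{dc}), every non-trivial label on $A_\pi$ then occurs on $A_\pi\cap X_e$. So it is a product of labels on $f_e(A_\pi\cap X_e)=A_{e\pi}$. Since $e\pi$ was outward of length $j$, we get $(*_{j-1})$.

Each round raises the degree to at most a fixed bounded power. After $h-1$ rounds we have $(*_1)$, so every free face has finite image in $\WW$. Pass to the cover corresponding to the preimage of $\WW_0$, and compose with the map $r$ of Lemma \ref{imit}.
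\end{proof}

\begin{proof}[Proof of Theorem \ref{retraction}]
Take $P_w$ and its homomorphism $\rho$ for one vertex $w$ in each $G$-orbit. For an edge $e$, let $L_e$ be the kernel of the action of $G_e$ on the fibers of all the free faces, of all the $P_w$, that lie over the corresponding component of $R$. It has bounded index. By Hall's theorem there are normal subgroups $F_w\le G_w$ of bounded index with $F_w\cap G_e\le L_e$ for every edge $e$ at $w$.

Let $P'_w$ be the cover of $P_w$ with group $\rho^{-1}(F_w)$. Free faces lift homeomorphically to it, because $\rho$ kills them. Its piece at $w$ has group contained in $F_w$ and has no free face.

For a vertex $u$, let $K_u$ be the kernel of the action of $G_u$ on the fibers of all the pieces, of all the $P'_w$, that lie over the corresponding component of $N$. It has bounded index. Let $e$ join $u$ to $v$. Then $K_u\cap G_e$ is the kernel of the action of $G_e$ on the fibers of the faces on the $u$-side. One of the glued faces has group contained in $L_e$, so omitting the free faces does not change this kernel. The glued faces are the same on both sides. Therefore
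$$K_u\cap G_e=K_v\cap G_e.$$

Let the groups $G_u/K_u$, one for each orbit, act freely on a set whose size is the product of their orders. Any two free actions of an edge quotient on this set are isomorphic. So we get a cover $M'\to M$ of bounded degree whose pieces have groups $K_u$.

Let $P''$ be the component of $P_w\times_MM'$ through the base point. Its pieces map homeomorphically to pieces of $M'$, so its dual graph immerses in that of $M'$. By Hall's theorem, $P''$ embeds in a cover $M''\to M'$ of bounded degree. Represent $\rho$ by a map from $P''$ to a rose that is constant on the free faces, and extend it by a constant. This gives a homomorphism $\pi_1M''\to G_w$ that is the identity on $\pi_1M''\cap G_w=K_w$. Let $G'$ be the intersection of all conjugates of the groups $\pi_1M''$, as $w$ varies.
\end{proof}

\section{Fibered covers}\label{fibering}

Call a subgroup of index two \emph{integral} if it is the kernel of the mod $2$ reduction of a homomorphism to $\Z$. Call a non-trivial element of $G$ \emph{$L$-short} if it is freely homotopic to a loop of length at most $L$ in the dual graph of the triangulation. Theorem \ref{retraction} gives a bounded version of Agol's RFRS condition.

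\begin{lemma}\label{tower}
There is $G_0\le G$ of bounded index with the following property. For each bounded $L$ there is a chain $G_0>G_1>\dots>G_m$ of bounded length, each term integral in the previous one, such that $G_m$ has no $L$-short element.
\end{lemma}

\begin{proof}
Suppose $\psi$ maps a group to a free group $\Gamma$, and $\Gamma'$ is normal of index $2^a$ in $\Gamma$. Then we can reach $\psi^{-1}(\Gamma')$ in at most $a$ integral steps. Indeed, a non-trivial $2$-group maps onto $\Z/2$, and a map from a subgroup of $\Gamma$ to $\Z/2$ lifts to $\Z$.

Choose the maps $\rho_v$ equivariantly under $G'$. By Hall's theorem there are normal subgroups $\Gamma_v\le G_v$ of bounded index, chosen equivariantly, such that each $X_e/(\Gamma_v\cap G_e)$ embeds in $X_v/\Gamma_v$. Put $G_0=\bigcap_v\rho_v^{-1}(\Gamma_v)$. Only one vertex in each $G'$-orbit is needed here, so the index is bounded.

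Put an $L$-short element in cyclically reduced form in the graph of groups. This removes at most $L$ backtracks, and each removal multiplies lengths by a bounded factor. So there is a bounded $L'$ such that the element is of one of two types:
\begin{enumerate}
\item[(i)] it fixes a vertex $v$, and translates $X_v$ by at most $L'$;
\item[(ii)] it translates an axis in $T$ by at most $L'$, and at each vertex $v$ of the axis, the two edges $e,e'$ of the axis, oriented toward $v$, have $d(X_e,X_{e'})\le L'$.
\end{enumerate}
Let $\Gamma'_v\le\Gamma_v$ be given by Lemma \ref{magnus} for a sufficiently large bounded length. Then $\Gamma'_v$ contains no element of type (i).

We can also ensure that $\Gamma'_v$ identifies no pair $e\ne e'$ as in (ii). Up to translation there are boundedly many pairs, and we may suppose that $e'=xe$ with $x\in\Gamma_v$ of bounded length. There is a retraction $r:\Gamma_v\to\Gamma_v\cap G_e$ of bounded stretch, and $x^{-1}r(x)\ne1$. If $x\in\Gamma'_v(\Gamma_v\cap G_e)$, then $x^{-1}r(x)\in\Gamma'_v$ by full invariance. This is excluded by the choice of length.

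Descend by integral steps to $H=\bigcap_v\rho_v^{-1}(\Gamma'_v)$. Since $H\cap G_v\le\Gamma'_v$, every $L$-short element of $H$ has type (ii), and gives an immersed closed path of length at most $L'$ in $T/H$. Now apply Lemma \ref{magnus} to the free group $\pi_1(T/H)$, and descend again.
\end{proof}

As in \cite{Ag1}, we use least weight surfaces. An oriented surface representing a non-zero class in $H_2(M,\partial M)$ is \emph{lw-taut} if it minimizes the Thurston norm $\chi_-$, has no null-homologous union of components, and meets the $1$-skeleton in the fewest points among such surfaces. In a cusped manifold such a surface is essential, and its components have negative Euler characteristic.

\begin{theorem}[{\cite[Theorems 3.3 and 3.7]{TW}}]\label{tw}
Each non-zero class in $H_2(M,\partial M;\Z)$ has an lw-taut normal representative, carried by a face $C$ of the cone of normal surfaces with the following properties. Every surface carried by $C$ is lw-taut, with orientations for which normal sum adds homology classes. If $C$ carries a representative of a class, then it carries all lw-taut normal representatives of that class.
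\end{theorem}

Call an lw-taut normal surface $S$ \emph{spanning} if the oriented surfaces that use only its normal disc types span $H_2(M,\partial M;\mathbb Q)$. The next lemma applies to any triangulated cusped manifold.

\begin{lemma}\label{lw}
Let $S$ be an lw-taut normal surface.
\begin{enumerate}
\item Some spanning surface uses all the disc types of $S$.
\item The preimage of $S$ in a connected double cover is lw-taut.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many oriented faces as in Theorem \ref{tw}. Their images in real homology are closed rational cones that cover all rational points. So $[S]$ lies in the image of a face $C$ whose image has non-empty interior. Then $C$ carries a multiple of $S$, and any surface in the interior of $C$ proves (1).

Let $p$ be the double cover and $\tau$ its involution. Let $S'$ be an lw-taut normal representative of $[p^{-1}S]$. By Theorem \ref{tw}, $S'+\tau S'$ is defined and is lw-taut. It is invariant under $\tau$. So is its orientation, since only one orientation of an lw-taut surface represents a given class. Hence it is the preimage of a surface $S''$ representing $2[S]$.

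Compare the pairs $(\chi_-,\text{weight})$ lexicographically. The pairs for $S''$ and $S'$ are equal, and so are those for $2S$ and $p^{-1}S$. Since $2S$ is lw-taut, the pair for $p^{-1}S$ is at most that for $S'$. This proves (2).
\end{proof}

Given a normal surface $S$, cut each tetrahedron along one disc of each type used by $S$, and cut each interior triangle along one arc of each type used by $S$. Let $\GG(S)$ be the graph with a vertex for each region of a tetrahedron and an edge for each region of a triangle. It sits in the complement of $S$ and maps to the dual graph of the triangulation. If $S'$ uses all the disc types of $S$, there is a natural map $\GG(S')\to\GG(S)$.

\begin{lemma}\label{fiber}
Let $S$ be an lw-taut normal surface in a cusped manifold $M'$. If every loop in $\GG(S)$ is null-homotopic in $M'$, then $M'$ is fibered.
\end{lemma}

\begin{proof}
Let $C$ be $M'$ cut along $S$, and let $\hat S\subset\partial C$ be the two copies of $S$. The regions between parallel normal discs, between parallel arcs, and between adjacent points on edges thicken to an $I$-bundle $J\subset C$. Its horizontal boundary lies in $\hat S$, and it meets $\partial M'$ in a union of fibers. Every loop in the closure $Q$ of $C-J$ is homotopic into $\GG(S)$, and so is null-homotopic. In particular $S$ meets every boundary torus, and cuts it into annuli.

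Let $J_0$ be the union of the components of $J$ whose fibers are not homotopic in $C$, relative to their ends, into $\hat S$. Since $S$ is essential, a fiber in one of the boundary annuli lies in $J_0$ exactly when it spans the annulus. Attach a collar to $\partial M'$ and extend $S$ across it. Fiber the collar of each annulus by spanning arcs, compatibly with $J_0$. Let $J_1$ be the union of $J_0$ with these collars.

The frontier of $J_1$ consists of vertical annuli, made from the frontier of $J_0$ and from parts of the old boundary annuli. Each has a core curve in $Q$, because the other fibers of $J$ in the boundary annuli cut off half-discs and can be avoided. So both boundary curves of each frontier annulus bound discs in $\hat S$.

Take a component of $J_1$ that contains a collar. Each component of its horizontal boundary meets $\partial\hat S$, so it is a component of $\hat S$ with some disjoint discs removed. Each frontier annulus forms a sphere with two of these discs. By irreducibility the sphere bounds a ball on the side away from the collar, and the $I$-bundle structure extends over this ball.

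Thus each component of $C$ that meets $\partial M'$ is an $I$-bundle. By connectedness these are all the components. None is twisted, since its horizontal boundary would be a null-homologous component of $S$. So $M'$ is fibered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_0$ be the cover corresponding to the group $G_0$ of Lemma \ref{tower}, and let $t$ be the number of its tetrahedra. Apply that lemma with $L=64t$, to get double covers $M_0\leftarrow M_1\leftarrow\dots\leftarrow M_m$. By Lemma \ref{lw} there are spanning surfaces $S_i\subset M_i$ such that $S_{i+1}$ uses all the disc types of the preimage $\tilde S_i$ of $S_i$.

A loop in $\GG(S_i)$ can be homotoped off every surface that uses only the disc types of $S_i$. So every class in $H^1(M_i;\Z)$ vanishes on it. Since the step from $M_i$ to $M_{i+1}$ is integral, $\GG(\tilde S_i)\to\GG(S_i)$ is a trivial double cover.

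Give a vertex of $\GG(S)$ the mass $2^{5-j}$, where $j\le5$ is the number of disc types of $S$ in its tetrahedron. Adding a disc type halves the masses in that tetrahedron and splits one region in two. So under $\GG(S_{i+1})\to\GG(\tilde S_i)$, the preimage of a vertex has total mass at most the mass of that vertex. In the same way, $\GG(S_0)$ has total mass at most $32t$. By induction, each component of $\GG(S_m)$ has mass at most $32t$, and hence at most $32t$ vertices.

The fundamental group of such a component is generated by loops of length at most $64t$. These are trivial in $M_m$, since $G_m$ has no $L$-short element. By Lemma \ref{fiber}, $M_m$ is fibered, and its degree over $M$ is bounded.
\end{proof}

\section{Some knot and link complements}\label{links}

A state of a link diagram determines a spanning surface, made of discs bounded by the state circles and a half-twisted band at each crossing. Ozawa \cite{Oz} proved that if the state is adequate and homogeneous, then the frontier of a regular neighborhood of this surface is essential. This applies to the all-$A$ or all-$B$ state of a semi-adequate diagram, and to the Seifert state of a homogeneous diagram.

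\begin{proof}[Proof of Theorem \ref{linkthm}]
In case (1), let $R$ be this frontier, with the state discs placed below the projection sphere. The diagram is connected, since $L$ is hyperbolic. The regular neighborhood is a handlebody. Its complement is a union of balls glued along discs, so it is also a handlebody; compare \cite[Chapter 2]{FKP}. Thus $R$ is free. The construction gives a triangulation of the link exterior, of size polynomial in $c$, with $R$ as a subcomplex. So Theorem \ref{main} applies.

Reduced alternating diagrams and reduced Montesinos diagrams are semi-adequate and realize the crossing number \cite{LT}. So these links fall under (1).

Finally let $L$ be a small knot, which means that its exterior contains no closed essential surface. Triangulate the exterior with $O(c)$ tetrahedra \cite{HLP}. By Theorem \ref{tw}, a fundamental summand $R$ of an lw-taut normal surface is lw-taut. Its normal coordinates are at most $2^{O(c)}$ by \cite[Lemma 6.1]{HLP}, so it is a subcomplex of a subdivision of size $2^{O(c)}$. It has non-empty boundary, so the manifold obtained by cutting along it contains no closed incompressible surface of positive genus. That manifold is irreducible, and is therefore a handlebody. Theorem \ref{main} applies again.
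\end{proof}

\section{Further Questions}\label{questions}

The statement one would most like is Theorem \ref{main} with no mention of a surface.

\begin{question}
Is there a constant $k$ such that $\fd(M)\le\exp^k(n)$ for every cusped manifold $M$ with $n$ tetrahedra?
\end{question}

We have not been able to prove this. Our construction needs the pieces to have graphs as spines. For example, in Lemma \ref{cap} we extend a labeling by declaring all new labels trivial, and this is possible only because there are no relations to satisfy. It would be enough to find a cover of bounded degree that contains a free surface of bounded complexity.

We have also made no attempt to minimize $k$. Some dependence on the number of crossings is needed, even for two-bridge knots. Let $m=\operatorname{lcm}(1,\dots,d)$ with $d\ge2$, and let $K_m$ be the twist knot obtained by $1/m$ filling on one component of the Whitehead link. The filling relation says that the meridian of that component is the inverse of an $m$th power. So any action of the knot group on at most $d$ points factors through the group of the unknot, and every cover of degree at most $d$ is cyclic.

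The Alexander polynomial of $K_m$ is $mt^2-(2m\pm1)t+m$. It has no root of unity as a root, so these covers have first Betti number one. It is not monic, so none of them is fibered. Hence $\fd(S^3-K_m)>d$, and this grows like the logarithm of the crossing number. In the other direction, Walsh's bound $2q$ is at most exponential in the crossing number.

\begin{question}
Is the least degree of a fibered cover of an alternating link complement at most exponential in the crossing number?
\end{question}

\end{document}
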